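\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Purely Magnetic $\cN=2$ $AdS_4$ Solutions in M-theory from a Monge--Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an infinite-dimensional family of $\cN=2$ $AdS_4$ solutions of M-theory with purely magnetic flux. The metric and flux are given explicitly in terms of one function on a hyperbolic 3-manifold $\Sigma_3$, which obeys an equation of Monge--Amp\`ere type. The constant function gives the Pernici--Sezgin background. We prove that there are solutions in which $\Sigma_3$ is a ball, a solid torus or a Riemann surface times an interval, and the internal space closes on smeared M5-branes. Their free energy is finite and equal to $N^3\,{\rm Vol}(\Sigma_3)/3\pi$. We also show that no smooth compact purely magnetic $\cN=2$ solution has a continuous flavour isometry, so that compact solutions with such an isometry must be singular.
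\end{abstract}

\tableofcontents

\section{Introduction}

The 3d-3d correspondence assigns a 3d $\cN=2$ theory to a stack of M5-branes wrapped on a 3-manifold \cite{TY,DGG}. At large $N$ the fixed points of these theories should be dual to $AdS_4$ solutions of M-theory with no electric flux. The conditions that supersymmetry imposes on such solutions were obtained in \cite{GMMW} and shown to be general in \cite{GMPS}. They have recently been rederived in \cite{Conti}.

Solving these conditions has proved much harder. The basic example is the uplift \cite{AGK,GKW} of the Pernici--Sezgin solution \cite{PS}, an $S^4$ bundle over a hyperbolic manifold whose free energy is $N^3$ times the hyperbolic volume over $3\pi$ \cite{GMPS,GKL}. An ansatz depending on one coordinate was solved in \cite{GMMW} and gave no other regular solution. Later work has added probe branes to this background \cite{BGH} and built consistent truncations around it \cite{PV}.

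A second example was found by Lozano, Macpherson and Montero \cite{LMM}, who applied non-Abelian and Abelian T-duality to $AdS_4\times\mathbb{CP}^3$. Their solution is singular and has a non-compact direction. Once this direction is cut off by hand, the free energy grows as $N^{3/2}$. They asked whether the class could be populated further, and whether solutions with an additional $U(1)$ isometry could describe the backreaction of the probes of \cite{BGH}. To our knowledge, no other solution describing M5-branes on a 3-manifold, with finite $N^3$ free energy, has been found since.

The situation is very different for $AdS_5$. There the $\cN=2$ solutions are controlled by a single equation \cite{LLM,GM}, and M5-branes can be wrapped on a disc whose boundary supports smeared M5-brane sources. The disc solutions are dual to Argyres--Douglas theories \cite{BBMN,BCLN}.

In this paper we obtain $AdS_4$ counterparts of both results. We show that every solution of
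\begin{equation}\label{MAintro}
\det\big(\delta^a_b+\nabla^a\nabla_b\psi\big)-\big(g_{ab}+\nabla_a\nabla_b\psi\big)\nabla^a\psi\nabla^b\psi=4\psi+2|\nabla\psi|^2
\end{equation}
on a hyperbolic 3-manifold, with $g+\nabla\nabla\psi$ and the right hand side positive, gives a smooth purely magnetic $\cN=2$ solution. Thus the isolated examples are replaced by a family that depends on an arbitrary function of two variables. We then prove that \eqref{MAintro} has solutions for which the internal space ends, at finite distance, on M5-brane sources. These need no cut-off and have an $N^3$ free energy that we compute in closed form. Finally we prove, for the whole class of \cite{GMMW}, that a smooth compact solution has no Killing vector commuting with the supercharges. In particular the solution of \cite{LMM} cannot be replaced by a smooth compact one with the same symmetries.

The plan is the following. Section 2 recalls the supersymmetry conditions and puts them in a convenient form. Section 3 presents the new family and its free energy. The compact solutions and their sources are the subject of section 4, and section 5 contains the result on isometries. We conclude in section 6. Appendix A verifies supersymmetry, and Appendix B proves the existence of the compact solutions.

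\section{The purely magnetic $AdS_4$ class}

\subsection{Geometry and local $SU(2)$ structure}

We use the conventions of \cite{GMPS}, with ${\rm Ricci}(AdS_4)=-12\,g(AdS_4)$, and write $H$ for the sixth power of the warp factor. The solutions take the form
\begin{align}
ds^2_{11}&=H^{1/3}\big(ds^2(AdS_4)+ds^2(M_7)\big),\qquad ds^2(M_7)=ds^2(SU(2))+E_1^2+E_2^2+E_3^2,\nonumber\\
E_1&=\frac{\rho\,d\xi}{4\sqrt H},\qquad E_2=\frac{d\rho}{4\sqrt Q},\qquad Q=H-\rho^2 .
\end{align}
Here $\xi$ has period $2\pi$, $\partial_\xi$ generates the R-symmetry, and $ds^2(SU(2))$ supports an $SU(2)$ structure with real 2-form $J_3$ and holomorphic 2-form $J_1+iJ_2$. The necessary and sufficient conditions for $\cN=2$ supersymmetry are \cite{GMMW,GMPS}
\begin{align}
&d\big(\sqrt Q\,E_3\big)=2\sqrt H\,J_3-2\rho\,E_2\wedge E_3,\label{s1}\\
&d\Psi_1=0,\qquad \Psi_1=H\,J_1\wedge E_3-\rho\sqrt H\,J_2\wedge E_2,\label{s2}\\
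&d\Psi_2=0,\qquad \Psi_2=\sqrt H\,J_2\wedge E_3+\rho^{-1}H\,J_1\wedge E_2,\label{s3}
\end{align}
with the flux given by
\begin{equation}\label{G4}
G_4=\tfrac14\,d\xi\wedge d\cA,\qquad \cA=\sqrt Q\,J_1 .
\end{equation}
We have used $d\rho\wedge E_2=0$ to write the last two conditions as the closure of 3-forms. The Bianchi identity is manifest, and all the equations of motion then follow \cite{GMPS}.

\subsection{An $SU(3)$ structure at fixed $\xi$}

Let $W$ be the 6-manifold at constant $\xi$. We define on it
\begin{equation}\label{su3}
\sigma=\sqrt Q\,E_3,\qquad J=J_3+\frac{\rho}{\sqrt H}E_3\wedge E_2,\qquad \Omega=(J_1+iJ_2)\wedge\Big(E_3+\frac{i\rho}{\sqrt H}E_2\Big).
\end{equation}
The pair $(J,\Omega)$ is an $SU(3)$ structure, a close relative of the one in the wrapped brane geometries of \cite{GMMW}. Its metric $g_6$ satisfies
\begin{equation}\label{g7}
ds^2(M_7)=g_6+\frac{d\rho^2+\rho^2d\xi^2}{16H}.
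\end{equation}
Conversely, an $SU(3)$ structure can be decomposed as in \eqref{su3} whenever
\begin{equation}\label{c1}
\sigma+\frac{i\rho\,d\rho}{4\sqrt H}\ \ \text{is of type }(1,0),\qquad |\sigma|^2=H-\rho^2 .
\end{equation}
Condition \eqref{s1} becomes
\begin{equation}\label{c2}
d\sigma=2\sqrt H\,J .
\end{equation}
So $d\sigma$ is symplectic, and $\iota_Zd\sigma=\sigma$ defines a vector $Z$. Its only component is $E_2(Z)=-\sqrt Q/2\rho$, which gives $Z(\rho^2)=-4Q$. With $\eta=d\rho/2\rho$, the operator $T=1-\eta\wedge\iota_Z$ multiplies $E_2$ by $H/\rho^2$ and fixes the rest of the frame. Therefore
\begin{equation}\label{c3}
\Psi_1=H\re\Omega,\qquad \Psi_2=\sqrt H\;T\im\Omega,\qquad \cA=-2\sqrt H\,\iota_Z\im\Omega=-\frac{2\rho^2}{H}\,\iota_Z\Psi_2 .
\end{equation}
To find a solution it is thus enough to give $(J,\Omega,\sigma,\rho,H)$ obeying \eqref{c1} and \eqref{c2}, such that the two 3-forms in \eqref{c3} are closed.

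\section{The new $AdS_4$ solutions in M-theory}

\subsection{Metric and fluxes}

Let $\Sigma_3$ be an oriented 3-manifold with a metric $g$ of curvature $-1$, vielbein $e^a$ and volume form $\vol_3$. Given a function $\psi$ on $\Sigma_3$ we define
\begin{equation}
v_a=\nabla_a\psi,\qquad S_{ab}=\delta_{ab}+\nabla_a\nabla_b\psi,\qquad \lambda=\det S,\qquad \kappa=4\psi+2|v|^2,
\end{equation}
and we require
\begin{equation}\label{MA}
\lambda-vSv=\kappa,\qquad S>0,\qquad\kappa>0 .
\end{equation}
This is eq \eqref{MAintro}. The internal space is an $S^4$ bundle over $\Sigma_3$, with
\begin{equation}
|\mu|^2+w^2=1,\qquad D\mu^a=d\mu^a+\omega^a{}_b\,\mu^b ,
\end{equation}
where $(\mu^a,we^{i\xi})\in\mathbb{R}^3\times\mathbb{C}$ and $\omega$ is the spin connection of $g$.

We use vector notation for the index $a$, with wedge products understood between forms. For a triplet of 1-forms $X^a$ we write $(\star X)^a=\frac12\epsilon_{abc}X^b\wedge X^c$ and $\det X=X^1\wedge X^2\wedge X^3$. Also $\cof S=\lambda S^{-1}$. We need the 1-forms
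\begin{equation}\label{defs}
\theta=vSe=\tfrac14 d\kappa,\qquad c=S^{-1}(v\times e),\qquad \cD\mu=D\mu+\mu\times c,\qquad V=\cD\mu+\frac{\theta}{\lambda}\,S\mu .
\end{equation}
The solution is then
\begin{align}
H&=8\lambda w^2+4\kappa\,\mu S\mu,\label{H}\\
4\,ds^2(M_7)&=\frac{eSe}{\lambda}+\frac{\theta^2}{\kappa\lambda}+\frac2H\Big[\kappa\big(dw^2+w^2d\xi^2\big)+2\,\cD\mu\,(\cof S)\,\cD\mu\Big],\label{metric}\\
\cA&=-\frac{2\kappa}{H}\,S\mu\cdot\star V+\frac{\kappa}{2\lambda}\,\mu\cdot\star e+\frac12\,V\cdot c ,\label{A}
\end{align}
with $G_4=\frac14d\xi\wedge d\cA$. The metric has the shape familiar from the $S^4$ reduction to 7d gauged supergravity \cite{NVN}, which guided our ansatz. We do not rely on that reduction, and check everything in eleven dimensions. Note that the 7d metric along $\Sigma_3$, given by the first two terms in \eqref{metric}, differs from $g$ and need not have constant curvature.

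\subsection{Supersymmetry}

The data of section 2.2 are
\begin{align}
&\rho^2=8\kappa w^2,\qquad \sigma=\mu\cdot e+d(v\cdot\mu),\qquad g_6=\frac{eSe}{4\lambda}+\frac{\lambda}{H}\,VS^{-1}V,\nonumber\\
&J=\frac{V\cdot e}{2\sqrt H},\qquad \Omega=\frac{i\lambda}{H^{3/2}}\det U,\qquad U=V+\frac{i\sqrt H}{2\lambda}\,Se .\label{data}
\end{align}
These define an $SU(3)$ structure with unitary frame $\sqrt{\lambda/H}\,S^{-1/2}U$. In Appendix A we show that they reproduce \eqref{metric} and \eqref{A}, that they satisfy \eqref{c1} and \eqref{c2}, and that
\begin{align}
\Psi_1&=\vol_3+\frac12\,d\Big[(v\cdot\mu)\,\mu\cdot\star e-v\cdot\star D\mu-\frac12\,\mu\cdot(D\mu\times e)\Big],\label{Psi1}\\
\Psi_2&=\frac{\det D\mu-(\mu\cdot D\mu)\wedge(\mu\cdot\star e)}{8w^2}-\frac14\,d\big(\mu\cdot P\star e\big),\qquad P=\frac{\cof S-vv^T}{\kappa}.\label{Psi2}
\end{align}
We also show there that the first term of $\Psi_2$ is closed. Hence every solution of \eqref{MA} gives an $\cN=2$ solution of M-theory.

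The background is smooth over the whole of $\Sigma_3$. Indeed $H>0$, and \eqref{metric} is a smooth positive metric in the coordinates $(\mu,we^{i\xi})$. The form $\cA$ is smooth on the closed balls $|\mu|\le1$. By \eqref{c3}, its pull-back to $w=0$ is the residue of the closed form $\Psi_2$,
\begin{equation}\label{A0}
\cA\big|_{w=0}=-\tfrac12\big(\mu\cdot\star D\mu-\mu\cdot\star e\big),
\end{equation}
and is therefore closed. So $d\cA=w^2\alpha+d(w^2)\wedge\beta$ with smooth $\alpha,\beta$, and $G_4$ is smooth. The $SU(2)$ frame degenerates at $w=0$ and at $\mu=v=0$. These loci have codimension at least two, and the Killing spinors, being parallel for a smooth connection, extend across them.

\subsection{Known solutions and the size of the family}

Three elementary solutions of \eqref{MA} provide checks.
\begin{itemize}
\item $\psi=\frac14$. Then $S=1$, $\kappa=1$ and $H=4(1+w^2)$. This is the Pernici--Sezgin solution, in the normalization of \cite{BGH}.
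\item $\psi=1+\cosh r$, with $r$ the distance from a point of $H^3$. Then $S=\psi\,1$, $\kappa=2\psi^2$, and $\cD$ is flat. We obtain $AdS_7\times S^4$,
\[
ds^2_{11}=4\cosh^2\!\tfrac r2\;ds^2(AdS_4)+\tfrac14dr^2+\sinh^2\!\tfrac r2\;ds^2(S^2)+\tfrac14ds^2(S^4).
\]
\item $\psi=\frac12\cosh^2r$, with $r$ the signed distance from a totally geodesic plane. Then $S=\cosh^2r\;{\rm diag}(2,1,1)$ and $\kappa=2\cosh^4r$. With $f=1+w^2+\mu_r^2$, and $AdS_5$ of unit radius,
\[
ds^2_{11}=\frac{f^{1/3}}{2}\Big[ds^2(AdS_5)+\frac12ds^2(H^2)+\frac{dw^2+w^2d\xi^2+d\mu_r^2+2\hat D\mu_i\hat D\mu_i}{2f}\Big],
\]
where $\hat D$ is the spin connection of $H^2$. This is the $\cN=2$ solution of \cite{MN}.
\end{itemize}

Eq \eqref{MA} is elliptic, since its symbol $\kappa P$ is the inverse of the positive matrix $S/\lambda+Svv^TS/\kappa\lambda$. Its linearization at $\psi=\frac14$ is
\begin{equation}
(\nabla^2-4)\,\delta\psi=0 .
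\end{equation}
On a compact $\Sigma_3$ with smooth boundary this operator is invertible for Dirichlet conditions. The implicit function theorem then gives a solution of \eqref{MA} for any boundary value of $\psi$ that is $C^{2,\alpha}$-close to $\frac14$.

This freedom is not a change of coordinates. The isometry $\mu\to-\mu$ fixes a copy of $\Sigma_3$ in $W$, on which $\rho^2=8\kappa$ and $Z=-v$. The form $d\sigma$ identifies its normal bundle with $T^*\Sigma_3$, and the normal Hessian of $\rho^2$ is $-16\kappa g^{-1}$. Thus $g$ and $\psi$ can be read off from the solution and this isometry. As isometry groups are finite-dimensional, the family of inequivalent solutions is infinite-dimensional.

On a closed $\Sigma_3$ there is no freedom. At a maximum of $\psi$ we have $0<S\le1$, so $4\psi=\lambda\le1$, and at a minimum $4\psi\ge1$. Hence $\psi=\frac14$, a rigidity similar to the holographic uniformization of \cite{ABBR}. New compact solutions in this family require sources.

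\subsection{Free energy}

We restore a length scale by $ds^2_{11}\to L^2ds^2_{11}$ and $G_4\to L^3G_4$. The $S^4$ bundle is topologically trivial, so its 4-cycles are generated by the fibre. Using \eqref{A0}, the flux through the fibre is
\begin{equation}\label{N}
N=\frac{1}{(2\pi l_p)^3}\Big|\int_{S^4}G_4\Big|=\frac{\pi^2L^3}{(2\pi l_p)^3}.
\end{equation}
The free energy on $S^3$ is \cite{GMPS}
\begin{equation}
\cF_{S^3}=\frac{4\pi^3L^9}{(2\pi l_p)^9}\int_{M_7}H^{3/2}\,\vol(M_7).
\end{equation}
By \eqref{su3} and \eqref{c2}, the integrand is $\frac1{192}\,d\xi\wedge(d\sigma)^3$ up to orientation. This is the analogue of the contact volume formula found for non-zero electric flux in \cite{GMPS}. In our case $d\sigma=D\mu\cdot e$ does not depend on $\psi$. The integral is $\pi^2{\rm Vol}(\Sigma_3)/12$, and we obtain
\begin{equation}\label{F}
\cF_{S^3}=\frac{N^3}{3\pi}\,{\rm Vol}(\Sigma_3,g)
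\end{equation}
for every member of the family.

\section{Compact solutions with M5-brane sources}

\subsection{Geometry}

We take $\psi$ to depend only on the distance $r$ from a point, from a closed geodesic of length $l$, or from a totally geodesic surface $\Sigma_{\sf g}$ of genus ${\sf g}\geq2$. The region $r\le R$ is respectively a ball, a solid torus or $\Sigma_{\sf g}\times I$. The surfaces of constant $r$ have principal curvatures
\begin{equation}
(k_1,k_2)=(\coth r,\coth r),\qquad(\coth r,\tanh r),\qquad(\tanh r,\tanh r).
\end{equation}
In the frame $(dr,e^1,e^2)$ we write $\psi'=-p$ and
\begin{equation}
S={\rm diag}(x,s_1,s_2),\qquad s_i=1-pk_i,\qquad \Pi=s_1s_2-p^2,\qquad b=k_1s_2+k_2s_1+2p .
\end{equation}
Eq \eqref{MA} becomes
\begin{equation}\label{ODE}
p'=1-x,\qquad\kappa'=-4px,\qquad x=\kappa/\Pi,
\end{equation}
and $\psi=(\kappa-2p^2)/4$. The metric is
\begin{align}
4\,ds^2(M_7)={}&\frac{dr^2}{\Pi}+\frac1x\Big(\frac{(e^1)^2}{s_2}+\frac{(e^2)^2}{s_1}\Big)+\frac{2\kappa}H\big(dw^2+w^2d\xi^2\big)\nonumber\\
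&+\frac4H\Big[s_1s_2\,\cD\mu_r^2+x\big(s_2\cD\mu_1^2+s_1\cD\mu_2^2\big)\Big],\label{radial}\\
H={}&4x\Big[2s_1s_2w^2+\Pi\big(x\mu_r^2+s_1\mu_1^2+s_2\mu_2^2\big)\Big].\nonumber
\end{align}

In Appendix B we prove the following, for each of the three topologies. For every $\kappa(0)\in(0,1)$ there is a solution that is smooth at $r=0$ and has $S>0$ and $\kappa>0$ up to a finite radius $R$. At $r=R$ the functions $p,s_i,b$ have positive limits, while
\begin{equation}\label{asym}
\Pi\simeq4p\,(R-r),\qquad \frac1x\simeq\frac{b}{4p}\log\frac1\kappa,\qquad\kappa\to0 .
\end{equation}
Every sufficiently large $R$ occurs.

The locus $r=R$ is at finite distance, and the warp factor tends to zero on it uniformly. It therefore passes the criterion of \cite{MN} for acceptable singularities. We now show that it is made of M5-branes. In the rest of this section $p,s_i,b$ denote the values at $r=R$, where $s_1s_2=p^2$ and $b=(s_1+s_2)/p$.

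\subsection{The sources}

First let $r\to R$ at fixed $w\neq0$, and set $\varrho=\sqrt\kappa$. Then $H\simeq8p^2w^2x$ and $dr^2/\Pi\simeq d\varrho^2/4p^2x$. At leading order
\begin{align}
ds^2_{11}\simeq{}&h^{-1/3}\Big[ds^2(AdS_4)+\frac{s_2\cD\mu_1^2+s_1\cD\mu_2^2}{8p^2w^2}\Big]\nonumber\\
&+h^{2/3}\Big[\frac{w^2}{2}\big(d\varrho^2+\varrho^2d\xi^2\big)+2p^2w^2\Big(\frac{(e^1)^2}{s_2}+\frac{(e^2)^2}{s_1}\Big)+p^2\cD\mu_r^2\Big],\label{disc}
\end{align}
with
\begin{equation}
h=\frac1H\simeq-\frac{b}{16p^3w^2}\,\log\varrho .
\end{equation}
This is the metric of M5-branes that fill $AdS_4$ and wrap the discs $\mu_r={\rm const}$ in the fibre. They sit at the origin of the plane $(\varrho,\xi)$, and are smeared along $\partial\Sigma_3$ and $\mu_r$.

The flux agrees with this. We insert \eqref{Psi2} in the last expression of \eqref{c3}, using $\kappa P={\rm diag}(\Pi,xs_2,xs_1)$. The pull-back of $\cA$ to constant $r$ then tends to
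\begin{equation}\label{Astar}
\cA_R=\frac{1}{2p}\big(s_2D\mu_1\wedge e^2-s_1D\mu_2\wedge e^1\big)+\mu_r\,e^{12}=\frac1{2p}\Big[d\big(s_2\mu_1e^2-s_1\mu_2e^1\big)+b\,\mu_r\,e^{12}\Big].
\end{equation}
In the second step we used $D\mu_i=\hat D\mu_i+k_i\mu_re^i$, with $\hat D$ the spin connection of $\partial\Sigma_3$. Hence the flux around the source is
\begin{equation}\label{Gsource}
G_4\to\frac{b}{8p}\,d\xi\wedge d\mu_r\wedge e^{12}.
\end{equation}
Up to orientation this equals $*_\perp dh$, computed with the second bracket of \eqref{disc}. So the charge density matches the tension, which is positive.

The discs have their boundary at $w=0$, where they join a second set of M5-branes. To see this we take $r\to R$ with $w^2\sim\Pi$, at fixed $m=s_1\mu_1^2+s_2\mu_2^2\ne0$. We define
\begin{equation}
\sqrt{m\Pi}+i\sqrt2\,p\,w=\sqrt{\cR}\;e^{i\vartheta/2},\qquad\chi=s_2\mu_2\cD\mu_1-s_1\mu_1\cD\mu_2 ,
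\end{equation}
with $0\le\vartheta\le\pi$. We use the identity $m(s_2\cD\mu_1^2+s_1\cD\mu_2^2)=\chi^2+p^2(w\,dw+\mu_r\cD\mu_r)^2$ in \eqref{radial}. This gives $H\simeq4x\cR$ and
\begin{equation}
4\,ds^2(M_7)\simeq\frac1x\Big(\frac{(e^1)^2}{s_2}+\frac{(e^2)^2}{s_1}\Big)+\frac{1}{m\cR}\Big[\chi^2+\frac{d\cR^2+\cR^2(d\vartheta^2+\sin^2\vartheta\,d\xi^2)}{16p^2}\Big]+\frac{p^2\,\cD\mu_r^2}{x\cR}.
\end{equation}
This has the standard form for two intersecting stacks of smeared M5-branes \cite{harm}. The logarithmic function $1/x$ belongs to the discs. The function $1/\cR$, harmonic in $\mathbb{R}^3$, belongs to branes on $AdS_4\times\partial\Sigma_3$ smeared over the sphere $|\mu|=1$.

The charge of the second stack is the jump of $\cA$ across this region. From \eqref{A0} and \eqref{Astar},
\begin{equation}
\cA_R-\cA\big|_{w=0}=\tfrac12\,\mu\cdot\star\cD\mu .
\end{equation}
This form annihilates the directions $\cD\mu=0$, along which the branes extend, and its integral over the sphere gives $N$ branes. Its exterior derivative is $d\cA_R$, so the charge carried by the discs continues into the second stack. We have not analyzed separately the two poles $m=0$, where the discs shrink to zero size.

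\subsection{Charges and free energy}

Integrating \eqref{Gsource} and using \eqref{N}, the number of disc branes is
\begin{equation}
n=N\,\frac{s_1+s_2}{2\pi p^2}\,{\rm Area}(\partial\Sigma_3).
\end{equation}
This is the integral of a source density, not an independent flux through a cycle of the smooth region. Requiring it to be an integer discretizes $R$.

The condition $\Pi(R)=0$ fixes $p$ algebraically. For the ball and for $\Sigma_{\sf g}\times I$ we have $p=s_1=s_2=1/(1+k_1)$. For the solid torus $p=\frac12\tanh2R$ and $s_1+s_2=1$. So we do not need the explicit solution of \eqref{ODE} to evaluate \eqref{F}:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
\Sigma_3&n/N&\cF_{S^3}/N^3\\ \hline
\text{ball}&2\,(e^{2R}-1)&\frac13(\sinh2R-2R)\\
\text{solid torus}&2l\cosh^22R/\sinh2R&\frac13\,l\sinh^2R\\
\Sigma_{\sf g}\times I&4({\sf g}-1)(e^{2R}+1)&\frac23({\sf g}-1)(\sinh2R+2R)
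\end{array}
\end{equation}
For the ball, for instance,
\begin{equation}
\cF_{S^3}=\frac{N^3}{3}\left[\frac{n\,(n+4N)}{4N(n+2N)}-\log\Big(1+\frac{n}{2N}\Big)\right].
\end{equation}
In all three cases the free energy scales as $N^3$ at fixed $n/N$. For $R\to\infty$ it approaches the same expression, $\cF_{S^3}\simeq nN^2/12$.

\section{Isometries of smooth compact solutions}

The solution of \cite{LMM} has two $U(1)$ isometries that leave the Killing spinors invariant, namely the T-duality and M-theory circles. Our ball and solid torus also have such flavour isometries. We now show that this forces a singularity, in any solution of section 2.

Let $M_7$ be smooth, compact, connected and without boundary, with the $SU(2)$ frame defined on a dense open set. Let $K$ be a Killing vector that preserves the warp factor, the flux and both Killing spinors. We claim that $K=0$.

\subsection{The fixed locus of the R-symmetry}

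Up to powers of $H$, the quantities $\rho e^{i\xi}$, $\sigma$ and $\Psi_1$ are spinor bilinears \cite{GMPS}. They are therefore smooth on $M_7$ and invariant under $K$. The same holds for $\cA=H^{-1}\iota_{\sigma^\sharp}\Psi_1$. By continuity, the $SU(3)$ structure \eqref{su3} extends to the points where $Q=0$.

Since $|d\rho|^2=16Q$ and $|\rho\,d\xi|^2=16H$, the function $\rho e^{i\xi}$ vanishes transversally on a 5-manifold $M_5$, the fixed locus of $\partial_\xi$. Thus $W=M_7/U(1)$ is compact with boundary $M_5$. Invariant quantities are smooth in $\rho^2$, and in this coordinate $d\sigma$ is symplectic up to the boundary. The vector $Z$ points outwards there, because $Z(\rho^2)=-4Q$.

On $M_5$ we have $Q=H$, and so
\begin{equation}
\omega_{\mathbb C}\equiv\tfrac12d\sigma+i\cA=\sqrt H\,(J_3+iJ_1).
\end{equation}
This form is closed, since $d\cA=4\iota_{\partial_\xi}G_4$ vanishes on $M_5$. It also obeys $\omega_{\mathbb C}\wedge\omega_{\mathbb C}=0$ and $\omega_{\mathbb C}\wedge\bar\omega_{\mathbb C}\ne0$. Hence the local quotient of $M_5$ by the direction $E_3$ is a complex surface, with holomorphic 2-form $\omega_{\mathbb C}$.

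\subsection{The moment map}

Consider $u=\iota_K\sigma$. It satisfies
\begin{equation}
du=-\iota_Kd\sigma,\qquad Z(u)=u .
\end{equation}
On $M_5$ the 1-form $\iota_K\omega_{\mathbb C}$ is closed and of type $(1,0)$, and its real part is $-du/2$. So $u$ is locally the real part of a holomorphic function. By the maximum principle it is constant on each component of $M_5$.

Suppose that $K\ne0$. Then $u$ does not vanish identically, and after changing the sign of $K$ its maximum is positive. Since $Z(u)=u$, the maximum is attained on a component of $M_5$. Let $\mathcal U\subset W$ be the region swept out by this component under the backward flow of $Z$. Every point with $u>0$ reaches the boundary in finite time under the forward flow, so $\mathcal U$ is a connected component of $\{u>0\}$. The flow rescales $u$ with weight one and $(d\sigma)^3$ with weight three. Therefore
\begin{equation}\label{cubic}
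\int_{\mathcal U\cap\{u<\epsilon\}}(d\sigma)^3={\rm const}\times\epsilon^3 .
\end{equation}

By compactness, the closure of $\mathcal U$ contains a zero $q$ of $u$. It lies in the interior of $W$, because if $u$ vanishes on a component of $M_5$ it vanishes on a whole collar of it. There are two cases.

If $du(q)\neq0$, then $\mathcal U$ contains half of a neighbourhood of $q$. The left hand side of \eqref{cubic} is then bounded below by a positive multiple of $\epsilon$, which is a contradiction.

If $du(q)=0$, then $K$ vanishes at $q$. It acts on $T_qW$ as a non-zero element of $su(3)$, since it is a non-zero Killing vector preserving $(J,\Omega)$. In equivariant Darboux coordinates $u=\sum_ia_i|z_i|^2$, with $\sum_ia_i=0$ and not all $a_i$ zero. Near $q$ the set $\{u>0\}$ is connected, and so lies in $\mathcal U$. As the $a_i$ have both signs, its closure contains zeros of $u$ with $du\ne0$, and we are back in the first case.

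We conclude that $K=0$. In particular, no smooth compact purely magnetic solution can be reduced to Type IIA on a circle while keeping its $\cN=2$ supersymmetry. Likewise, the extra $U(1)$ preserved by the probes of \cite{BGH} cannot be an isometry of a smooth compact backreacted solution.

\section{Conclusions}

We have found a family of purely magnetic $\cN=2$ $AdS_4$ solutions with functional freedom, governed by the single equation \eqref{MA}. It contains the Pernici--Sezgin and Maldacena--N\'u\~nez solutions and $AdS_7\times S^4$. It also contains compact solutions with M5-brane sources and the free energies \eqref{table}. In contrast with the solution of \cite{LMM}, their internal space ends without a cut-off, the wrapped 3-manifold is manifest, and the free energy has the M5-brane scaling.

We have not found a new compact solution free of sources. Sections 3.3 and 5 show that such a solution would lie outside our family and would have no flavour isometry. The sources that we do have are smeared, as in the disc solutions of \cite{BBMN}, and supergravity is not reliable very close to them. It would be interesting to localize them, as was studied for the disc in \cite{BCLN}.

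We have also not identified the dual field theories. The analogy with the disc suggests 3d counterparts of Argyres--Douglas theories, with the sources playing the role of an irregular singularity on $\partial\Sigma_3$. The free energies \eqref{table} give a sharp test of any such proposal. A related open problem is to solve \eqref{MA} with $\kappa=0$ on the boundary of a general hyperbolic 3-manifold. By \eqref{F}, the free energy of such a solution is known in advance.

\appendix

\section{Detailed supersymmetry analysis}

Here we prove the statements of section 3.2. We use
\begin{equation}
De=0,\qquad D^2\mu=(\mu\cdot e)\wedge e,\qquad Dv=(S-1)e,
\end{equation}
and, for any matrix $M$,
\begin{equation}\label{lin}
\star(Me)=(\cof M)\star e,\qquad (Me)\times e=(\tr M-M^T)\star e .
\end{equation}
We abbreviate $\nu=\mu\cdot D\mu=\mu\cdot\cD\mu=-w\,dw$. Eq \eqref{MA} is used throughout in the form $\lambda=\kappa+vSv$.

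\subsection{The $SU(3)$ structure}

Since $c=(Sv\times Se)/\lambda$, the definitions \eqref{defs} give
\begin{equation}\label{Y}
V=D\mu+Ye,\qquad Y=\frac1\lambda\Big[Sv\,\mu^TS+S\mu\,v^TS-(\mu Sv)\,S\Big].
\end{equation}
The matrix $Y$ is symmetric, and
\begin{equation}
Yv=\frac{vSv}{\lambda}\,S\mu,\qquad Y\mu=\frac{\mu S\mu}{\lambda}\,Sv .
\end{equation}
By symmetry $V\cdot e=D\mu\cdot e=d\sigma$, which is \eqref{c2}. Next,
\begin{align}
\sigma&=\mu Se+v\cdot D\mu=v\cdot V+\frac\kappa\lambda\,\mu Se,\label{sig}\\
d(\rho^2)&=-16\kappa\,\nu+32w^2\theta=-16\kappa\,\mu\cdot V+\frac{4H}{\lambda}\,\theta .
\end{align}
It follows that
\begin{equation}
\sigma+\frac{i\rho\,d\rho}{4\sqrt H}=\Big(v-\frac{2i\kappa}{\sqrt H}\,\mu\Big)\cdot U,\qquad
|\sigma|^2=\frac{H\,vSv+4\kappa^2\mu S\mu}{\lambda}=H-8\kappa w^2 ,
\end{equation}
which is \eqref{c1}.

To obtain the metric we add the two expansions
\begin{align}
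\frac{4\lambda}{H}VS^{-1}V&=\frac4H\,\cD\mu\,(\cof S)\,\cD\mu-\frac{8w}{H}\,\theta\,dw+\frac{4\mu S\mu}{\lambda H}\,\theta^2,\nonumber\\
\frac{d\rho^2}{4H}&=\frac{2\kappa}{H}\,dw^2+\frac{8w}{H}\,\theta\,dw+\frac{8w^2}{\kappa H}\,\theta^2 .
\end{align}
The cross terms cancel and the $\theta^2$ terms sum to $\theta^2/\kappa\lambda$. So \eqref{g7} gives \eqref{metric}.

Expanding $\det U$ we have
\begin{equation}\label{ReIm}
H\re\Omega=\frac{H}{8\lambda}\vol_3-\frac12\,\star V\cdot Se,\qquad \sqrt H\im\Omega=\frac\lambda H\det V-\frac14\,V\cdot S^{-1}\star e .
\end{equation}
From \eqref{sig}, the vector $Z$ has components
\begin{equation}\label{Z}
e(Z)=-v,\qquad D\mu(Z)=S\mu,\qquad V(Z)=\frac\kappa\lambda\,S\mu .
\end{equation}
Contracting the second expression in \eqref{ReIm} with $-2Z$ gives \eqref{A}.

\subsection{The form $\Psi_1$}

Applying \eqref{lin} to the triplet $Se$ and the matrix $YS^{-1}$ gives
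\begin{equation}
Ye\times Se=-\mu\,(v\cdot\star e)-v\,(\mu\cdot\star e).
\end{equation}
We substitute this in $\star V\cdot Se=\star D\mu\cdot Se+\big(D\mu+\frac12Ye\big)\cdot(Ye\times Se)$ and find
\begin{equation}\label{P1}
\Psi_1=\Big(w^2+\frac12\mu S\mu\Big)\vol_3-\frac12\star D\mu\cdot Se+\frac12\,\nu\wedge(v\cdot\star e)+\frac12\,(v\cdot D\mu)\wedge(\mu\cdot\star e).
\end{equation}
On the other hand,
\begin{align}
d\big[\mu\cdot(D\mu\times e)\big]&=2\star D\mu\cdot e+2|\mu|^2\vol_3,\nonumber\\
d\big[(v\cdot\mu)\,\mu\cdot\star e\big]&=(v\cdot D\mu)\wedge(\mu\cdot\star e)+\mu(S-1)\mu\;\vol_3+(v\cdot\mu)\,D\mu\cdot\star e,\\
d\big[v\cdot\star D\mu\big]&=\star D\mu\cdot(S-1)e+(v\cdot\mu)\,D\mu\cdot\star e-\nu\wedge(v\cdot\star e).\nonumber
\end{align}
These show that \eqref{P1} equals \eqref{Psi1}, which is closed.

\subsection{The form $\Psi_2$}

The operator $T$ respects wedge products. Using \eqref{Z} and $\eta=\theta/\kappa-\nu/2w^2$,
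\begin{equation}
TV=\cD\mu+\frac{\kappa\,\nu}{2\lambda w^2}\,S\mu,\qquad S^{-1}T\star e=S^{-1}\star e+\eta\wedge c\equiv X .
\end{equation}
Thus $\Psi_2=\frac\lambda H\det(TV)-\frac14\,TV\cdot X$. We need the identities
\begin{equation}
\star c=\frac{Sv}{\lambda}\,(v\cdot\star e),\qquad \theta\wedge c=(vSv)\,S^{-1}\star e-v\,(v\cdot\star e).
\end{equation}
The matrix that takes $\cD\mu$ to $TV$ has determinant $1+\kappa\,\mu S\mu/2\lambda w^2=H/8\lambda w^2$. Therefore
\begin{equation}
\frac\lambda H\det(TV)=\frac{\det\cD\mu}{8w^2}=\frac1{8w^2}\Big[\det D\mu+\nu\wedge(D\mu\cdot c)+\frac{\mu Sv}{\lambda}\,\nu\wedge(v\cdot\star e)\Big].
\end{equation}
The three terms of $TV\cdot X$ are
\begin{align}
D\mu\cdot X&=D\mu\cdot P\star e+\frac{1}{2w^2}\,\nu\wedge(D\mu\cdot c),\nonumber\\
(\mu\times c)\cdot X&=-\frac{2\,\mu Sv}{\kappa}\,\vol_3+\frac{\mu Sv}{\lambda w^2}\,\nu\wedge(v\cdot\star e),\\
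\frac{\kappa}{2\lambda w^2}\,\nu\wedge(S\mu\cdot X)&=\frac1{2w^2}\,\nu\wedge(\mu\cdot\star e)-\frac{\mu Sv}{2\lambda w^2}\,\nu\wedge(v\cdot\star e).\nonumber
\end{align}
All the poles that depend on $\psi$ cancel, and we are left with
\begin{equation}\label{P2}
\Psi_2=\frac{\det D\mu-\nu\wedge(\mu\cdot\star e)}{8w^2}-\frac14\Big[D\mu\cdot P\star e-\frac{2\,\mu Sv}{\kappa}\,\vol_3\Big].
\end{equation}

The numerator of the first term has zero wedge product with $d(w^2)=-2\nu$. Its exterior derivative is
\begin{equation}
(\mu\cdot e)\wedge(e\cdot\star D\mu)+\nu\wedge(D\mu\cdot\star e),
\end{equation}
which is seen to vanish by taking $\mu$ along the third axis. So the first term is closed.

For the second term, $D(Se)=D^2v=(v\cdot e)\wedge e$ and \eqref{lin} give $\nabla\cdot\cof S=(\tr S-S)v$. We also have $\nabla\cdot(vv^T)=(\tr S+S-4)v$. Hence
\begin{equation}
\nabla\cdot(\kappa P)=4v-2Sv .
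\end{equation}
Since $\nabla\kappa=4Sv$, eq \eqref{MA} gives $P\nabla\kappa=4v$, and so $\nabla\cdot P=-2Sv/\kappa$. The bracket in \eqref{P2} is therefore $d(\mu\cdot P\star e)$. This proves \eqref{Psi2} and $d\Psi_2=0$.

\section{Some details on the compact solutions}

In this appendix we prove the statements about \eqref{ODE} made in section 4.1.

\subsection{Regularity at $r=0$}

Let $j=3,2,1$ be the codimension of the locus $r=0$ in the three cases, and set $p=rt$. The system becomes
\begin{equation}
rt'=1-t-\kappa/\Pi,\qquad r\kappa'=-4r^2t\,\kappa/\Pi .
\end{equation}
The right hand side is analytic and even in $r$, and $\Pi=(1-t)^{j-1}$ at $r=0$. It vanishes there when $(1-t)^j=\kappa(0)$, and its Jacobian in $(t,\kappa)$ has eigenvalues $-j$ and $0$.

The Briot--Bouquet theorem \cite{IKSY} states that an analytic system $ry'=f(r,y)$ with $f(0,y_0)=0$ has a unique analytic solution through $y_0$, provided no eigenvalue of $\partial_yf(0,y_0)$ is a positive integer. The solution depends analytically on parameters. In our case it is even by uniqueness, so $\psi$ is smooth at $r=0$. For $0<\kappa(0)<1$ we have $x(0)=\kappa(0)^{1/j}<1$, and $p>0$ for small $r>0$.

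\subsection{The end point}

Let $[0,R)$ be the maximal interval on which the solution exists with $\Pi>0$. There $\kappa>0$, since $(\log\kappa)'=-4p/\Pi$, and $s_i>0$, since $s_1s_2>p^2$. Using $k_i'=1-k_i^2$ we find $s_i'=k_i(x-s_i)-p$. With $k=k_1+k_2$ this gives
\begin{equation}\label{Pix}
\Pi'=-4p-k\Pi+xb,\qquad \frac{x'}{x}=k-\frac{xb}{\Pi}.
\end{equation}
While $p>0$ we have $\Pi<1$ and
\begin{equation}
b-k\Pi=p\,\big(2+kp+k_1^2s_2+k_2^2s_1\big)\ge2p ,
\end{equation}
so that
\begin{equation}\label{ineq}
\frac{x'}{x}\le k\,(1-x)-2xp .
\end{equation}
Hence $x$ cannot reach $1$ from below. So $0<x<1$ and $p$ is increasing. Moreover $p<1$, because $p^2<s_1s_2<1$.

Suppose that $R=\infty$. For $r\ge1$, $k$ is bounded by a constant $C$, and \eqref{ineq} gives
\begin{equation}
(\log x)'\le Cp'-2p(1)\,(1-p') .
\end{equation}
As $p$ is bounded, $x\to0$. Then $p'\to1$, which contradicts $p<1$. So $R$ is finite.

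The function $p$ has a positive limit at $R$, and $\Pi$ has a limit too. The latter must vanish, since otherwise the solution would continue. Then $\kappa<\Pi\to0$, and $s_i(R)>0$ because $s_1s_2=p^2$ there. By \eqref{Pix}, $\Pi'$ is bounded near $R$, so $\int^Rdr/\Pi$ diverges. Now
\begin{equation}\label{invx}
(1/x)'=-k/x+b/\Pi
\end{equation}
shows that $x\to0$. Therefore $\Pi'\to-4p(R)$, and integrating \eqref{invx} gives \eqref{asym}.

\subsection{The range of $R$}

Solutions depend continuously on $\kappa(0)$ on compact subintervals, so $R$ is lower semicontinuous. As $\kappa(0)\to1$ they approach the solution $p=0$, $\kappa=1$, and hence $R\to\infty$.

For upper semicontinuity, choose $r_1<R$ at which $x$ and $\Pi$ are small. They remain small at $r_1$ for nearby values of $\kappa(0)$. Since $x'\le kx$, the function $x$ stays small for $r\leq r_1+1$. There $\Pi'\le-2p(r_1)$ by \eqref{Pix}, so $\Pi$ vanishes before $r_1+\Pi(r_1)/2p(r_1)$. Thus $R$ is continuous in $\kappa(0)$, and it takes every sufficiently large value.

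\end{document}
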